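\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Optimal Shimura curves of prescribed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$ be prime. We show that all but $x^{1-c}$ of the integers
$g\equiv1\pmod\delta$ in $[x,2x]$ are genera of Shimura curves with at least
$(p-1)(g-1)$ points over $\F_{p^2}$. Here $\delta$ is an odd factor of a class
number and is at most $\exp((\log\log\log x)^6)$. If certain class numbers are
coprime, which we do not prove, then $\delta=1$ and the
Drinfeld--Vl\u adu\c t bound is sharp in almost every genus.
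\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge5$, and let $N(g)$ be the largest number of rational points on
a curve of genus $g$ over $\F_{p^2}$. Drinfeld and Vl\u adu\c t \cite{DV} proved
that $N(g)\le(p-1+o(1))g$. Modular curves reach this bound \cite{Ih1,TVZ}. So do
the explicit towers of Garcia and Stichtenoth \cite{GS}, which Elkies \cite{El}
identified as towers of Drinfeld modular curves. Let us say that $g$ is
\emph{attained} if $N(g)\ge(p-1)(g-1)$. Then $N(g)\sim(p-1)g$ along the attained
genera.

These constructions determine the $\limsup$ of $N(g)/g$, but they reach few
values of $g$. The genus grows exponentially in a tower, and the genera of all
the curves $X_0(N)$ together have density zero \cite{CWZ}. For arbitrary large
$g$, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHK} answered a
question of Serre by proving that $N(g)/g$ is bounded below. Over $\F_{p^2}$
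they adjust the genus by passing to a double cover of a modular curve, and this
gives up at least half of the constant $p-1$. We shall instead make the genus of
the modular curve itself equal to $g$.

Our curves are Shimura curves over a field whose degree grows very slowly with
$g$. Let $D\ge8$ be a power of $2$, let $\ell\le\exp(D^4)$ be a prime with
$\ell\equiv1\pmod{4D}$, and let $F$ be the subfield of degree $D$ in
$\Q(\zeta_\ell)$. It is totally real. Call $F$ \emph{admissible} if $2$ and $p$
split completely in $F$ and $3$ is inert. Put
\[
h_3=h(F(\sqrt{-3}))/h(F),\qquad h_4=h(F(\sqrt{-1}))/h(F),
\]
and let $\delta(F)$ be the largest divisor of $h_4$ whose prime factors all
divide $3\ell h_3$.

\begin{theorem}
There is a constant $c>0$ with the following property. Let $x$ be large, and let
$F$ be admissible of degree $D$, where
\[
10\log\log\log x\le D\le(\log\log x)^{1/8}.
\]
Then every $g\in[x,2x]$ with $g\equiv1\pmod{\delta(F)}$ is attained, with at
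most $x^{1-c}$ exceptions.
\end{theorem}

We shall see that admissible fields exist for every large power $D$ of $2$, and
that $\delta(F)$ is odd and at most $\exp(O(D^5))$. Summing over dyadic ranges
where necessary, we obtain:

\begin{corollary}
\textup{(a)} For every large $x$ there is an odd
$\delta\le\exp((\log\log\log x)^6)$ such that all but $x^{1-c}$ of the
$g\equiv1\pmod\delta$ in $[x,2x]$ are attained.

\textup{(b)} If $\gcd(h_4,3\ell h_3)=1$ for infinitely many admissible fields,
then the attained genera have upper density $1$.

\textup{(c)} If this holds for one admissible field of each large $2$-power
degree, then $N(g)\sim(p-1)g$ outside a set with $O(x^{1-c})$ elements up to $x$.
\end{corollary}

The Theorem and part (a) are unconditional. Parts (b) and (c) are not. The
Cohen--Lenstra heuristics suggest that their hypotheses hold, but the
indivisibility theorems available to us (see \cite{Ho}) treat one prime at a
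time. We also fall short of reaching \emph{every} large genus. Our method would
then need products of shifted primes in all intervals a little shorter than
$\sqrt x$.

The genus of a Shimura curve is a volume minus a contribution from elliptic
points. At squarefree level the Atkin--Lehner involutions contribute class
numbers of all sizes up to the square root of the volume. The main step is to
give these class numbers arbitrary multiplicities without changing the volume.
The primes of $F$ above $2$ can tell the involutions apart, and we feed this
information to a Boolean circuit built into a congruence subgroup. Points of
order $3$ remove a remaining congruence condition. It is then enough to find a
volume near $g$. The circuit is modelled on the reduction of satisfiability to
graph colouring \cite{GJS}. The last step follows the usual Dirichlet polynomial
approach to almost all short intervals, as in \cite{MR}.

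Section 2 collects what we need about $F$ and its Shimura curves. Section 3
describes the local subgroups, and Section 4 assembles them into a level. We
compute the genus in Section 5 and treat the volumes in Section 6.

\section{Shimura curves and their elliptic points}

A prime $\ell\le\exp(D^4)$ gives an admissible field if it splits in
$\Q(\zeta_{4D},2^{1/D},p^{1/D})$ and is inert in $\Q(\sqrt{-3})$. The first field
is unramified at $3$, so these conditions are compatible. The least such prime
is at most a fixed power of the discriminant of the compositum \cite{LMO}, hence
at most $\exp(D^4)$ for large $D$.

The $2$-extension $F(\sqrt{-3})/\Q(\sqrt{-3})$ ramifies at just one prime, so
$h(F(\sqrt{-3}))$ is odd \cite[Thm.~10.4]{Wa}. The narrow class number of $F$
divides it, because $F(\sqrt{-3})$ is totally complex and ramifies over $F$ at
$3$. So $h_3$, $\delta=\delta(F)$ and the narrow class number are odd, and
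totally positive units of $F$ are squares. Minkowski's bound gives
$h_3,h_4\le\exp(O(D^5))$.

From now on $x$ and $F$ are as in the Theorem, and $\lambda=\log\log x$. We call
a quantity \emph{small} if it is $(\log x)^{o(1)}$; thus $\exp(O(D^7))$ is small.
We write $|a|$ for the norm of an element or ideal of $F$. A \emph{prime element}
is a totally positive generator of a prime of degree one. All primes that we
choose are tacitly prime to $p$.

\begin{lemma}\label{primes}
Let $\mathfrak m$ be a nonzero ideal of $F$ and
$\mathcal Q=D^D|\mathfrak m|\operatorname{disc}F$. There is an absolute $c_1$ such
that for $y\ge\mathcal Q^{c_1}$ each narrow ray class mod $\mathfrak m$ contains
at least $y/(\mathcal Q^{c_1}\log y)$ primes of degree one with norm in $(y,2y]$.
The same holds over $\Q$. If $\mathcal Q\le(\log x)^{O(1)}$ and
$\log y\ge(\log x)^{1/2}$, these primes of $F$ are asymptotically equidistributed
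among the classes.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.4]{TZ}, if there are $h$ classes then each contains
\[
h^{-1}\bigl(\operatorname{Li}y-\theta\operatorname{Li}y^{\beta}\bigr)
\Bigl(1+O\bigl(e^{-c_2\log y/\log\mathcal Q}+e^{-\sqrt{c_2(\log y)/D}}\bigr)\Bigr)
\]
primes of norm at most $y$. Here $\beta$ is the possible exceptional zero and
$\theta\in\{0,\pm1\}$. Stark \cite{St} gives
$1-\beta\gg\min\bigl(((2D)!\log\mathcal Q)^{-1},\mathcal Q^{-2/D}\bigr)$. This is
always at least $\mathcal Q^{-O(1)}$, and under the last hypothesis it is
$(\log x)^{-o(1)}$.
\end{proof}

So we can find prime elements in any invertible residue class. In particular we
can prescribe the norm modulo powers of a rational prime $r\ne\ell$. If $r$
splits, this uses only one prime above $r$ and leaves the others free. Modulo
powers of $\ell$ we shall only prescribe the norms $-1$ and $2$, which are $D$-th
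powers. We can also prescribe quadratic symbols: for coprime, odd, totally
positive $a,b$, reciprocity gives
\begin{equation}\label{recip}
\Bigl(\frac ab\Bigr)\Bigl(\frac ba\Bigr)
=(-1)^{\#\{v\mid2\;:\;a\equiv b\equiv3\bmod4\text{ at }v\}}.
\end{equation}

Let $B/F$ be a quaternion algebra that is split at exactly one real place and
ramified at every dyadic prime. Let $\cO\subset B$ be an Eichler order with
squarefree reduced discriminant $\mathfrak N$, prime to $3p$ and having $\rho$
prime factors. Assume that $F(\sqrt{-3})$ is inert at the primes ramified in $B$
and split at the other primes of $\mathfrak N$, which we call \emph{Eichler
primes}. Let $\Gamma_0\subset B^*/F^*$ consist of the elements of totally
positive norm that normalize $\cO$. We use \cite[Ch.~28, 30, 39]{Vo} for the
standard facts about these groups.

The reduced norm identifies $\Gamma_0/(\cO^1/{\pm1})$ with a subgroup
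$W\cong(\Z/2)^\rho$ of $F^*/F^{*2}$. A basis of $W$ is given by totally positive
generators $\varpi_v$ of odd powers of the primes $v\mid\mathfrak N$. We call the
image of an element in $W$ its \emph{type}. The quotient of the upper half-plane
$\mathcal H$ by $\Gamma_0$ has area $2\pi\mu$, where
\begin{equation}\label{mu}
\mu=2^{2-D-\rho}\,\zeta_F(-1)\prod_{v\text{ ramified}}(|v|-1)
\prod_{v\text{ Eichler}}(|v|+1).
\end{equation}
An elliptic point of order $m$ requires $\cos(2\pi/m)\in F$, and an element of
order $6$ would have type $3\notin W$. So $m$ is $2$, $3$ or $4$, and
$\mu\in\frac1{12}\Z$.

Give a point of order $m$ the mass $1/m$. For a CM extension $K/F$ put
$h^-(K)=h(K)/h(F)$, and let $2w_K$ be the number of roots of unity in $K$.
Consider the points of $\Gamma_0\backslash\mathcal H$ fixed by embeddings of the
maximal order of $K$ in $\cO$. There are none if a ramified prime splits in $K$
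or an Eichler prime is inert in $K$. Otherwise, by Eichler's formula and the
oddness of the narrow class number, their total mass is
\begin{equation}\label{mass}
2^{e-\rho}h^-(K)/w_K,
\end{equation}
where $e$ counts the primes of $\mathfrak N$ unramified in $K$. In particular
there are exactly $h_3$ points of order $3$.

For $d\in W$ let $K_d=F(\sqrt{-d})$. An element $\sqrt{-d}\in B$ normalizes $\cO$
if and only if $K_d\cap\cO$ is maximal. Indeed both conditions are automatic at
ramified primes. At any other prime, necessarily odd, $\sqrt{-d}$ is up to a
scalar a unit or uniformizer that generates the maximal order. So the mass $m_d$
of the points fixed by involutions of type $d$ is $0$ or is given by
\eqref{mass} for $K=K_d$. Here $w_K$ is $1$ or $2$.

Let $\Gamma\subset\Gamma_0$ have finite index and permutation character $\chi$.
The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
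2g(\Gamma)-2=\mu\chi(1)-\sum_z\frac1{\#\Gamma_z}
\sum_{1\ne\gamma\in\Gamma_z}\chi(\gamma),
\end{equation}
where $z$ runs over the elliptic points of $\Gamma_0$ and $\Gamma_z$ is the
stabilizer in $\Gamma_0$.

\begin{lemma}\label{points}
If $\Gamma$ is defined by congruence conditions in $(B\otimes F_v)^*/F_v^*$ at
primes $v\nmid p$, then $g(\Gamma)$ is attained.
\end{lemma}

\begin{proof}
Fix a prime $\mathfrak p\mid p$. Let $\Gamma'\subset\Gamma$ be a torsion-free
principal congruence subgroup for $B^*/F^*$, of level prime to $p$. The theory of
Ihara and Carayol \cite{Ih2,Ca} gives the following facts. The corresponding
Shimura curve has a smooth model at $\mathfrak p$, on which the Hecke operators
away from $\mathfrak p$ act. Each geometric component of its reduction has
$(p-1)(g(\Gamma')-1)$ supersingular points. The square of Frobenius acts on these
points as a central uniformizer, so trivially for $B^*/F^*$.

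Hence the component, its supersingular points, and the action of
$\Gamma/\Gamma'$ are all defined over $\F_{p^2}$. The quotient of the smooth model
by $\Gamma/\Gamma'$ is smooth of genus $g(\Gamma)$. Its special fibre has at least
$(p-1)(g(\Gamma')-1)/[\Gamma:\Gamma']\ge(p-1)(g(\Gamma)-1)$ rational points.
\end{proof}

\section{Some permutation characters}

Let $s\equiv5\pmod6$ be prime. We use two subgroups of $\PGL_2(\F_s)$, each of
which contains elements of nonsquare determinant. The first is the normalizer
$\mathcal N$ of a nonsplit torus. The second is the dihedral group $\mathcal D$
of order $12$ generated by the $6$-torsion of that torus and a split involution
inverting it. Write $s=6\alpha-1$. The formula
\begin{equation}\label{fix}
\chi(\gamma)=[\mathcal G:H]\,\#(\gamma^{\mathcal G}\cap H)/\#\gamma^{\mathcal G}
\end{equation}
for the permutation character of a subgroup $H\subset\mathcal G$ gives these
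values:
\begin{equation}\label{table}
\begin{array}{l|ccc}
 &\text{split involution}&\text{nonsplit involution}&\text{order }3\\ \hline
\mathcal N&(s-1)/2&(s+3)/2&1\\
\mathcal D,\ \alpha\text{ odd}&3\alpha-1&4\alpha&\alpha\\
\mathcal D,\ \alpha\text{ even}&6\alpha-2&\alpha&\alpha
\end{array}
\end{equation}
The index of $\mathcal N$ is $s(s-1)/2$. The two values at involutions have gcd
dividing $2$ for $\mathcal N$, and dividing $4$ for $\mathcal D$.

The third subgroup comes from a binary code. For $V_0\subset\F_2^{D+n}$, regard
the elements of $V=V_0\otimes\F_2^2$ as vectors with $D+n$ coordinates in
$\F_2^2$. The \emph{zero set} of a vector is the set of coordinates where it
vanishes.

\begin{lemma}\label{code}
Given $D,J,L\ge1$ there are integers $\kappa,j,n$ with
\[
4j=\kappa+L,\qquad \max(\kappa,4j,3D)\le n\ll JD+L
\]
and the following property. Let $Z_1,\dots,Z_J$ be distinct subsets of
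$\{1,\dots,D\}$, and let $0\le t_i<2^L$. Then there is a $V_0$ of dimension
$\kappa$ such that $V$ has exactly $6\cdot16^jt_i$ vectors with zero set $Z_i$,
and none whose zero set is another subset of $\{1,\dots,D\}$.
\end{lemma}

\begin{proof}
We introduce variables in $\F_2^2$ and constraints of the form ``a sum of
variables is nonzero''. These sums will be the last $n$ coordinates.

Begin with $u,v$ and the constraints $u,v,u+v\ne0$, which have six solutions. A
\emph{bit} is a variable $b$ subject to $b\ne v$ and $b\ne u+v$. Read its values
$0,u$ as $0,1$. Addition and negation of bits cost nothing. For a bit $b$, the
constraints $b'\notin\{u,u+v\}$ and $b+b'\notin\{u,v\}$ force a new variable $b'$
to be $0$ or $v$ according as $b$ is $0$ or $u$. Then $a+b'\ne u+v$ says that the
bits $a,b$ are not both $1$. Apply this to the pairs
\[
(e,1+a),\qquad(e,1+b),\qquad(a+e,b+e),
\]
where $e$ is a new bit. This forces $e=ab$. So a product costs $O(1)$ variables
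and constraints, and the new variables are uniquely determined.

Take $D$ bits $z$ as the first $D$ coordinates, and $L$ further bits representing
an integer $w$. Compute the $J$ indicators ``$z$ has zero set $Z_i$'' with $JD$
products. Let $t(z)$ be $t_i$ if $z$ has zero set $Z_i$, and $0$ otherwise. Its
binary digits are sums of the indicators. With $O(L)$ more products impose
$w<t(z)$. There are now $6t(z)$ solutions for each $z$. The number $\kappa_0$ of
variables and the number of constraints do not depend on the $Z_i$ or the $t_i$.

Finally add $j=\kappa_0+L$ triples of variables $e_1,e_2,e_3$, each subject to
\[
e_1,\quad e_2,\quad e_1+e_2+u,\quad e_3,\quad e_1+e_2+e_3+v\ \ne0.
\]
Seven pairs $(e_1,e_2)$ are allowed, two of them with sum $v$. So each triple has
$5\cdot2+2\cdot3=16$ solutions. The coordinates determine the variables, so
$\kappa=\kappa_0+3j=4j-L$. Repeating a constraint if necessary gives $n\ge3D$.
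\end{proof}

Since $S_4=\F_2^2\rtimes S_3$, we have a subgroup
$H=V\rtimes S_3\subset S_4^{D+n}$. Let $s_1,\dots,s_n\equiv5\pmod{24}$ be primes.
There is an embedding $S_4\subset\PGL_2(\F_{s_i})$ under which the sign is the
square class of the determinant. So $H$ lies in the group
\[
\mathcal G\subset S_4^D\times\prod_i\PGL_2(\F_{s_i})
\]
of elements whose $n$ determinant classes all equal the sign of the first
coordinate. Put
\[
G=\prod_i\frac{s_i-1}4,\qquad G'=\prod_i\frac{s_i+1}2,\qquad
\beta=2^{3D+2n-2\kappa+4j}G.
\]
Both $G$ and $G'$ are odd. The index of $H$ is
$24^D\prod_i\frac12s_i(s_i^2-1)/(6\cdot4^\kappa)$, which does not depend on the
$t_i$. We apply \eqref{fix} to four kinds of element of $\mathcal G$.

(i) Let $\gamma$ have order $3$ in each coordinate. Its class has
$8^D\prod s_i(s_i-1)$ elements, of which $2\cdot4^\kappa$ are in $H$. So
$\chi(\gamma)=3^{D-1}G'$.

(ii) Let $\gamma$ be trivial on $Z\subset\{1,\dots,D\}$ and an even involution in
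the other coordinates. Its class has $3^{D-\#Z}\prod\frac12s_i(s_i+1)$ elements.
So $\chi(\gamma)=3^{\#Z}\beta t_i$ if $Z=Z_i$, and $\chi(\gamma)=0$ for any other
$Z$.

(iii) Let $\gamma$ be an odd involution in each coordinate. Its class has
$6^D\prod\frac12s_i(s_i-1)$ elements, of which $3\cdot2^\kappa$ are in $H$. So
$\chi(\gamma)=2^{2D+n-\kappa-1}G'$. When $G'\le2^{n+1}G$, as it will be, this is
at most $2^{-L}\beta$.

(iv) If the signs of $\gamma$ are not all equal then $\chi(\gamma)=0$. The same is
true if $\gamma$ has order $4$ in each coordinate. Indeed the square of such an
element of $H$ would be a vector with equal nonzero coordinates, whereas the
coordinates $u,v,u+v$ have sum zero.

\section{The level}

Fix a sufficiently small absolute constant $0<\eta<10^{-3}$ that is not a power
of $2$. Let $k$ be least with $2^k\ge\lambda^2$. Choose $L$ so that, with
\[
y=2^L,\qquad Y=y^{2^k-1},
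\]
we have $Y^{11/10+2\eta}=x^{1+o(1)}$. Take $\kappa,j,n$ from Lemma~\ref{code} with
$J=2^{k+5}$. Then $n\asymp L\asymp\lambda^{-2}\log x$. Hence
$(\log x)^{O(Dn)}=x^{o(1)}$.

\subsection*{The order}
The odd primes of $\mathfrak N$ will be generated by
\[
q_1,\dots,q_k,\qquad b,\qquad a_1,\dots,a_5,\qquad r_1,\dots,r_k.
\]
The algebra $B$ ramifies at $D-1$ real places, the $D$ dyadic primes, and $b$.
The others are Eichler primes. Assign one dyadic prime to $b$ and two to each
$a_i$ and $r_i$, all distinct. Since $D\ge2k+12$, some dyadic prime $v_1$ is left
over. We list it first.

The $q_i$ are distinct rational primes of size $\ell^{O(1)}$, inert in $F$,
congruent to $1$ mod $24$, and prime to $h_3h_4$. Each is a square modulo the
others, because their residue degrees are even. The remaining generators are
prime elements over distinct rational primes that do not divide $\ell h_3h_4$.
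They are chosen in the order listed, subject to three conditions.
\begin{itemize}
\item Each is $3$ mod $8$ at its assigned dyadic primes and $1$ mod $8$ at the
others.
\item The norm of $b$ is $2$ mod $3$, and the other norms are $1$ mod $3$.
\item Each is a square modulo those of the $q_i$, $b$, $a_i$ that precede it,
except that $r_i$ is a nonsquare modulo $q_i$.
\end{itemize}
By \eqref{recip} the symbols between these generators are symmetric. We ask
nothing of the symbols among the $r_i$. By Lemma~\ref{primes} we can fix $b$ and
the $a_i$ with norms $\exp(O(D^6))$. The $r_i$ will vary, with
$y^{2^{i-1}}<|r_i|\le2y^{2^{i-1}}$.

For $S\subset\{1,\dots,5\}$ write $a_S=\prod_{i\in S}a_i$, and define $r_I$ and
$q_I$ similarly. Let $M_1$ be the largest divisor prime to $3\ell h_3$ of
\[
|b|\prod_i|a_i|\prod_iq_i\prod_Sh^-(K_{a_S}).
\]
Thus $M_1\le\exp(O(D^6))$.

\subsection*{The primes that carry the code}
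Fix two distinct nontrivial automorphisms of $F$, written $\pi\mapsto\pi'$ and
$\pi\mapsto\pi''$. Consider prime elements $\pi$ whose norm $s$ lies between
$(\log x)^3$ and $2(\log x)^3$, and which satisfy the following conditions.
\begin{itemize}
\item $\pi$ is $5$ mod $8$ at $v_1$ and $1$ mod $8$ at the other dyadic primes.
\item $s\equiv-1\pmod{3\ell h_3\delta}$ and $s\equiv-3\pmod{2^9M_1}$.
\item The $q_i$, $b$ and $a_i$ are squares modulo $\pi,\pi',\pi''$, except that
$a_1$ is a nonsquare modulo $\pi'$ and $\pi''$, and $b$ is a nonsquare modulo
$\pi''$.
\end{itemize}
These are compatible congruences to a small modulus; note that $-3$ is a square
mod $q_i$. So there are $(\log x)^{3-o(1)}$ possible values of $s$, and we pick
one $\pi$ for each. By the product formula for Hilbert symbols, the only dyadic
$\varpi_v$ that is a nonsquare mod $\pi$ is $\varpi_{v_1}$.

Colour the odd rational primes red or blue at random. Keep $s$ if the odd prime
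factors of $s-1$ are red and those of $(s+1)(s+3)$ are blue. The divisor bound
shows that this has probability $(\log x)^{-o(1)}$. So for some colouring we can
keep $2n\cdot9^k$ values of $s$.

Say that a tuple $(r_1,\dots,r_k)$ \emph{suits} $s$ if every $r_i$ is a square
modulo $\pi,\pi',\pi''$. These are conditions on the ideals $(r_i)$, since
totally positive units are squares. By Lemma~\ref{primes} there are $Y^{1-o(1)}$
tuples of ideals, and each $s$ is suited by a proportion at least $9^{-k}$ of
them. So a proportion at least $9^{-k}/2$ suit $n$ or more of the kept $s$.
There are only $x^{o(1)}$ ways to choose $n$ of these. We can therefore fix
$s_1,\dots,s_n$ so that $Y^{1-o(1)}$ tuples suit them all, and we consider only
those tuples from now on.

Put
\[
A_+=\prod_i\frac{s_i-1}2=2^nG,\qquad A_-=\prod_i\frac{s_i+3}2,\qquad
M=2^{7n}GM_1.
\]
These numbers and $G'$ are $x^{o(1)}$. The colouring and the congruences give
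\begin{equation}\label{div}
\gcd(A_+,A_-)=2^n,\quad \gcd(M,G')=1,\quad 2^{2n}M\mid A_+A_-,\quad
3\ell h_3\delta\mid G'.
\end{equation}
The largest divisor of $h_4$ composed of primes of $G'$ is $\delta$, because the
other primes of $h_4$ divide $M_1$. Also $A_-\sim A_+$ and $G'\sim2^nG$.

\subsection*{Two primes that depend on $g$ modulo $M$}
We choose distinct primes $U,U'$ of degree one, with norms $6\alpha-1$ and
$6\alpha'-1$, such that
\begin{equation}\label{cong}
3^{D-2}h_3G'\alpha\alpha'\equiv1-g\pmod M.
\end{equation}
This prescribes $\alpha\alpha'$ modulo $M$. It is consistent with both norms
being prime to $M$. At $2$ there is no restriction. At a prime $r\ge5$ we take
$\alpha$ to be a unit, and have to avoid at most two residues.

We also require both norms to be $2$ mod $3G'$. Then all the values
\eqref{table} for $\mathcal D$ at $U$ and $U'$ are prime to $G'$. Among the
$a_i$, only $a_2$ is to be a nonsquare mod $U$, and only $a_3$ mod $U'$. To
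arrange this by \eqref{recip}, impose the dyadic part of the norm condition at
$v_1$. Lemma~\ref{primes} gives such primes with norms $x^{o(1)}$, larger than
the $s_i$ and outside the ranges allowed for the $|r_i|$.

\subsection*{Two primes that adjust the volume}
Put $T=Y^\eta$. Let $C\in(T,2T]$ and $C'=Y^{1/20+o(1)}$ be rational primes
congruent to $-1$ mod $G'$. They split in $F$ and are $2$ mod $3$. Their sizes
keep them distinct from all the primes above.

Take $C$ to be a nonresidue mod $|a_4|$, and congruent to $1$ modulo the part of
$M$ prime to $|a_4|$. Impose the same conditions on $C'$ with $a_5$ in place of
$a_4$. Then
\begin{equation}\label{CC}
M\mid(C-1)(C'-1).
\end{equation}
Record the symbols of $(a_4,a_5)$ at a prime of $F$ as a vector in $\F_2^2$.
These vectors sum to $(1,0)$ over the primes above $C$, and to $(0,1)$ over those
above $C'$. So we can choose one prime above each, again called $C$ and $C'$,
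with linearly independent vectors.

\subsection*{The group}
At a dyadic prime, $B_v^*/F_v^*(1+2\cO_v)\cong S_4$, as one sees from the Hurwitz
quaternions. The sign is the parity of the valuation of the norm, and the
elements of norm $1$ map onto $A_4$. The image of $\sqrt{-d}$ is a transposition
if $v(d)$ is odd. For a unit $d$ it is trivial if $d\equiv3\pmod4$, and an even
involution if $d\equiv1\pmod4$.

By strong approximation, reduction at the dyadic primes and at
$\pi_1,\dots,\pi_n$ maps $\Gamma_0$ onto $\mathcal G$. Let $\Gamma$ consist of the
elements that reduce
\begin{itemize}
\item into $H\subset\mathcal G$;
\item into $\mathcal N$ at each $\pi_i'$ and $\pi_i''$, and at $C$ and $C'$;
\item into $\mathcal D$ at $U$ and $U'$.
\end{itemize}
The group $\PSL_2$ is transitive on the cosets of $\mathcal N$ and of
$\mathcal D$. So the permutation character of $\Gamma$ is the product of the
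characters of Section 3. It remains to choose the $Z_i$ and $t_i$ that define $H$.

\section{The genus}

We first list the involutions that contribute to \eqref{RH}. By (iv), their type
is $e$ or $2e$, where $e$ is a product of odd generators. Also by (iv), elements
of order $4$ contribute nothing.

Suppose that $d=2e$ and $b\nmid e$. Then $-d$ is a square mod $b$, because
$|b|\equiv3\pmod8$, and so $m_d=0$. Thus every contributing type $2e$ is
divisible by $b$. Such a type is split at exactly one of $\pi_i'$ and $\pi_i''$,
so these primes contribute the factor $A_+A_-$ to its character value.

Next let $d=a_Sr_Iq_{I'}$. The embedding conditions hold at the dyadic primes, at
$b$ and at the $a_i$. The condition at $q_i$ says that $i\in I$ implies
$i\in I'$. For $i\notin I$, the condition at $r_i$ says that $i\in I'$ if and
only if $r_I$ is a nonsquare mod $r_i$. So each $I$ has exactly one $I'$ with
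$m_d\ne0$, and it does not depend on $S$.

We call these $J=2^{k+5}$ types \emph{free}. The set $Z(d)$ of dyadic primes at
which $d\equiv3\pmod4$ determines $S$ and $I$, and shows whether $b$ divides $d$.
Apply Lemma~\ref{code} to the sets $Z(d)$ of the free types, with integers
$0\le t_d<y$. Odd types divisible by $b$ then contribute nothing.

The \emph{class} of a free type $d$ is the vector $\epsilon\in\{\pm1\}^5$ of
symbols of $-d$ at $\pi_1',U,U',C,C'$. The matrix of symbols of $a_1,\dots,a_5$ at
these primes is invertible over $\F_2$. So there is one free type for each class
$\epsilon$ and each integer $\nu=\sum_{i\in I}2^{i-1}$ from $0$ to $m=2^k-1$. The
subgroups $\mathcal N$ and $\mathcal D$ contribute a factor $f_\epsilon$ that
depends only on the class. It is a product of five factors, each depending on one
coordinate of $\epsilon$; the first is $A_+^2$ or $A_-^2$. Hence
\begin{equation}\label{gcdf}
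\gcd_\epsilon f_\epsilon\ \big|\ 2^{2n+6}.
\end{equation}

Put $\beta_0=2^{-\rho-2}\beta$ and $c_{\epsilon,\nu}=2^{\rho+1}3^{\#Z(d)}m_d$.
These are positive integers. Formula \eqref{RH} becomes
\begin{equation}\label{genus}
g(\Gamma)-1=\cV-\Theta-\Psi-\Phi,
\end{equation}
where $\Psi$ comes from the types $2e$, and
\[
\cV=\tfrac12\mu\chi(1),\qquad \Theta=3^{D-2}h_3G'\alpha\alpha',\qquad
\Phi=\sum_\epsilon\beta_0f_\epsilon\sum_{\nu=0}^m t_{\epsilon,\nu}c_{\epsilon,\nu}.
\]
Only $\Phi$ depends on the integers $t_{\epsilon,\nu}$.

We need the sizes of the class numbers. With $E=\exp(\lambda^2)$ we have
\begin{equation}\label{size}
E^{-1}y^{\nu/2}\le c_{\epsilon,\nu}\le Ey^{\nu/2},\qquad
\sum_{d\in W}m_d\le E\sqrt Y.
\end{equation}
The upper bounds follow from the class number formula and the bound
$(O(\log x))^D$ for the relevant $L$-value at $1$. The lower bound is trivial for
$\nu=0$. For $\nu>0$ the only quadratic subfield of $K_d$ is $\Q(\sqrt\ell)$.
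Stark's estimates \cite{St} then bound the residue of $\zeta_{K_d}$ below by
$(\log x)^{-1-o(1)}$, while the residue of $\zeta_F$ is small.

Finally put
\[
R=2^{-L/2}\beta A_+^2\,|U|\,|U'|\,TC'\sqrt Y.
\]
It does not depend on $C$ or on the $r_i$, and $Y^{1/2}\le R\le Y^{0.56}$.

\begin{lemma}\label{hit}
Suppose that $g\equiv1\pmod\delta$, that \eqref{cong} holds, and that
$R\le\cV-g\le2R$. Then $g$ is attained.
\end{lemma}

\begin{proof}
Fix a class and drop it from the notation. We claim that $\sum t_\nu c_\nu$ takes
every value in $[0,c_m]$ that is divisible by $c_0$. For $\nu=m,\dots,1$ in turn,
subtract the largest possible multiple of $c_0c_\nu$. This gives $t_m\le1$, and
$t_\nu\le c_0c_{\nu+1}/c_\nu$ for $0<\nu<m$. The remainder is $t_0c_0$ with
$t_0<c_1$. By \eqref{size}, every $t_\nu$ is at most $E^3\sqrt y<y$.

Now put $u_\epsilon=\beta_0f_\epsilon c_{\epsilon,0}\le Y^{1/10}$. We have
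$f_\epsilon\asymp A_+^2|U||U'|TC'$, and $2^{L/2}$ is far larger than $2^\rho E$.
So the class $\epsilon$ can contribute any multiple of $u_\epsilon$ up to $3R$.
Let $*$ be the class of $d=1$, and let $u=\gcd_\epsilon u_\epsilon$. The other
classes, used with coefficients less than $u_*$, represent all multiples of $u$
modulo $u_*$. Therefore $\Phi$ can be any multiple of $u$ between $32Y^{1/5}$ and
$3R$.

Next, $u$ divides $M\delta$. By \eqref{gcdf} it divides
$2^{2n+6}\beta\prod_Sh^-(K_{a_S})$ times a power of $3$, and $\beta\mid2^{4n}G$.
So the part of $u$ prime to $G'$ divides $M$. On the other hand $u_*$ is a power
of $2$ times $Gh_4f_*$, and $Gf_*$ is prime to $G'$. So the rest of $u$ divides
$\delta$.

By \eqref{genus} we need $\Phi$ to equal
\[
\Phi_0=\cV-\Theta-\Psi-(g-1).
\]
From (iii) and \eqref{size} we get $0\le\Psi\ll2^{-L/2}ER$, and
$\Theta=x^{o(1)}$. So $R/2\le\Phi_0\le3R$. By \eqref{div} and \eqref{CC}, $\cV$ is
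an integer divisible by $M\delta$. So is $\Psi$, since each of its terms lies in
$2^{-\rho-2}G'A_+A_-\Z$. Lastly $\Theta+g-1$ is divisible by $M$ because of
\eqref{cong}, and by $\delta$ because $\delta\mid G'$.

Thus $\Phi_0$ is a multiple of $u$ in the available range. Some choice of the
$t_{\epsilon,\nu}$ gives $g(\Gamma)=g$, and Lemma~\ref{points} applies.
\end{proof}

\section{Volumes in short intervals}

By \eqref{mu},
\[
\cV=\cV_0\,C'(C'-1)\,C(C-1)\,a,\qquad a=\prod_i(|r_i|+1),
\]
where $\cV_0=x^{o(1)}$ does not depend on $C$, $C'$ or the $r_i$. By the divisor
bound each $a$ comes from at most $\exp(O(k\lambda^{-1}\log x))=x^{o(1)}$ tuples.
So the possible $a$ include a set $\mathcal A$ of $Y^{1-o(1)}$ integers lying in a
single dyadic range of size $Y^{1+o(1)}$.

Let $\mathcal C$ be the set of primes in $(T,2T]$ lying in one of the residue
classes mod $MG'$ allowed for $C$. It has $T^{1-o(1)}$ elements by
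Lemma~\ref{primes}. Below, $c'$ denotes positive constants that depend only on
$\eta$.

\begin{lemma}\label{expsum}
For $T^3\le|\tau|\le Y$ we have
$\sum_{C\in\mathcal C}(C(C-1))^{i\tau}\ll T^{1-c'}$.
\end{lemma}

\begin{proof}
We use the following consequence of van der Corput's derivative tests
\cite[Thms.~5.9--5.13]{Ti}. Suppose that $|h^{(i)}|\asymp_i XN^{-i}$ for all
$i\ge2$ on an interval of length at most $N$, where $N\le X\le N^{O(1)}$. Then
$\sum e^{\sqrt{-1}\,h(n)}\ll N^{1-c'}$ on that interval. To see this, use the
derivative for which $XN^{-i}$ lies between $N^{-3/2}$ and $N^{-1/2}$.

Detect the residue class by additive characters, which only add a linear term to
the phase. Then apply Vaughan's identity with both parameters $T^{1/3}$. The
Type~I sums have inner length $N\gg T^{1/3}$ and phase $\tau\log(mn(mn-1))$, so
$X=|\tau|$.

In the Type~II sums, $m\asymp T/N$ and $n\asymp N$ are both $\gg T^{1/3}$. After
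Cauchy's inequality the diagonal is acceptable. For $m\ne m'$ the phase in $n$ is,
up to a linear function,
\[
\tau\log(n-1/m)-\tau\log(n-1/m').
\]
Here $X\asymp|\tau||m-m'|/(m^2N)$, which lies between $N$ and $Y$. Both kinds of
sum therefore save a power of $T$. Partial summation removes the logarithmic
weights.
\end{proof}

\begin{lemma}\label{window}
Put $\Delta=T^{-4}$ and $\xi=Y^{-3/4}$. There is an interval $I$ of length
$\Delta/2$ in which all points, outside a set of measure $O(Y^{-c'}\Delta)$, lie
within $\xi$ of $\log(aC(C-1))$ for some $a\in\mathcal A$ and $C\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\omega$ be the distribution of $\log(aC(C-1))$ for uniformly chosen $a$ and
$C$. Fix a smooth $\phi\ge0$ of integral $1$, supported in $[-1,1]$, with
$\phi\ge\frac14$ on $[-\frac12,\frac12]$. Let $f_\xi$ be the convolution of
$\omega$ with $\xi^{-1}\phi(\cdot/\xi)$, and define $f_\Delta$ likewise. Then
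\[
\|f_\xi-f_\Delta\|_2^2\ll\int|\hat\omega(\tau)|^2\,
|\hat\phi(\xi\tau)-\hat\phi(\Delta\tau)|^2\,d\tau.
\]
Up to the sign of $\tau$, the transform $\hat\omega(\tau)$ is the average of
$a^{i\tau}$ times the average of $(C(C-1))^{i\tau}$. By the mean value theorem for
Dirichlet polynomials, the squared modulus of the first average has integral at
most $Y^{o(1)}$ over $|\tau|\le Y$.

For $|\tau|\le T^3$ the difference of the $\hat\phi$ is $O(1/T)$. For
$T^3\le|\tau|\le Y$ we use Lemma~\ref{expsum}. The range $|\tau|>Y$ is negligible,
since $\hat\phi$ decays rapidly. Hence $\|f_\xi-f_\Delta\|_2^2\ll Y^{-c'}$.

Cover the support of $\omega$ by $O(1/\Delta)$ disjoint intervals $I$ of length
$\Delta/2$. Let $\theta_I$ be the proportion of $I$ on which $f_\xi$ vanishes. We
have $f_\Delta\ge\omega(I)/(4\Delta)$ on $I$, so
$\sum\theta_I\omega(I)^2\ll Y^{-c'}\Delta$. But $\sum\omega(I)^2\gg\Delta$ by
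Cauchy's inequality. So some $\theta_I$ is $O(Y^{-c'})$.
\end{proof}

We can now prove the Theorem. Fix the class of $g$ modulo $M$, and with it $U$,
$U'$ and $\cV_0$. Cover $[x,2x]$ by $O(1/\Delta)$ intervals on each of which
$\log g$ varies by at most $\Delta/8$. For each of them we want a $C'$ such that
\[
\log g-\log\bigl(\cV_0C'(C'-1)\bigr)
\]
stays in the middle half of $I$. This confines $C'$ to an interval of relative
length $\gg\Delta=Y^{-4\eta}$ near $Y^{1/20+o(1)}$.

By Fogels and Gallagher \cite{Fo,Ga}, there is an absolute $c_3>0$ such that, for
large $w$, the interval $[w,w+w^{1-c_3}]$ contains a prime in each reduced class
to each modulus at most $w^{c_3}$. Since $\eta$ is small and $MG'=x^{o(1)}$, a
suitable $C'$ exists. This fixes $R$, and $\xi=o(R/x)$ and $R/x=o(\Delta)$.

Suppose that $g\equiv1\pmod\delta$ lies in this interval and this class, and is
not attained. By Lemma~\ref{hit}, no choice of $a$ and $C$ puts $\cV$ in
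$[g+R,g+2R]$. So for every real $w$ between $g+\frac32R$ and $g+\frac32R+1$, the
point $\log w-\log(\cV_0C'(C'-1))$ belongs to the exceptional set of
Lemma~\ref{window}. There are therefore $O(xY^{-c'}\Delta)$ such $g$. Summing over
the $O(1/\Delta)$ intervals and the $M=x^{o(1)}$ classes gives
$x^{1+o(1)}Y^{-c'}$ exceptions in all. This proves the Theorem.

\end{document}
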